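\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
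\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\tr}{tr}

\title{Numerical Semigroups and the Positivity of Rank 2 Quantum Greedy Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum greedy basis of the rank $2$ quantum cluster algebra $\calA_v(b,c)$ is positive when one of $b,c$ divides the other, but not in general. We show that the remaining cases are governed by the numerical semigroup generated by $b/\gcd(b,c)$ and $c/\gcd(b,c)$. For all $b,c$, we determine exactly which homogeneous components have a positive greedy basis; for coprime $b,c$, the component containing $X[a_1,a_2]$ does so if and only if $b\mid a_1$ or $c\mid a_2$. Products of greedy elements from these components expand positively, while every other component contains a positive proportion of non-positive elements. For an individual element, we find an obstruction to positivity on its maximal Dyck path and prove that it is the only one outside an explicit corner of the support.
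\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Laurent expansions of rank $2$ cluster variables are counted by objects living on a \emph{maximal Dyck path}: the colored subpaths of Lee and Schiffler \cite{LS}, or equivalently \cite{Bur} the \emph{compatible pairs} of Lee, Li, and Zelevinsky \cite{LLZ}. Compatible pairs also count the coefficients of the whole \emph{greedy basis}, which coincides with the theta basis \cite{CGM,GHKK}. In the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}, the cluster variables are still given by these objects, now weighted by powers of the quantum parameter \cite{Bur,Rup}.

The same cannot be true of the whole \emph{quantum greedy basis} of Lee, Li, Rupel, and Zelevinsky \cite{LLRZ1,LLRZ2}. They observed that the element $X[3,4]$ of $\calA_v(2,3)$ has the coefficient $v^2-1+v^{-2}$, and they found further examples by computation. Related failures for quantum theta functions and scattering diagrams appear in \cite{CFM,Nak}. On the other hand, they conjectured that the basis is positive if $b\mid c$ or $c\mid b$. Davison and Mandel \cite{DMa} proved positivity of quantum theta functions in the skew-symmetric case, and Tang \cite{Tan1} recently proved the full conjecture. This leaves the question, raised in \cite[Section 7]{Bur}, of which quantum greedy elements are positive in general. To our knowledge, only isolated computations have been available for non-divisible $(b,c)$ beyond the cluster monomials.

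In this work, we show that the question is one about the numerical semigroup $\Gamma$ generated by $b/\gcd(b,c)$ and $c/\gcd(b,c)$. The main tool is an exact criterion for the quantum scattering diagram: crossing an imaginary wall is a positive operation if and only if a certain integer lies in $\Gamma$. We use it to classify the homogeneous components of $\calA_v(b,c)$ in which the greedy basis is positive, and to prove that the structure constants among these components are positive. Tang's theorem is recovered as the case $\Gamma=\N$. We then show that a gap of $\Gamma$ among the labels of the maximal Dyck path forces a coefficient $-1$ in a specified position. This accounts for all the examples listed in \cite{LLRZ1} for $(b,c)=(2,3)$.

The positive half of the wall-crossing criterion builds directly on \cite{Tan1}. Tang splits one quantum dilogarithm into several factors, proves Schur positivity in the resulting variables, and divides using a unimodality argument that goes back to Andrews \cite{And}. We split both dilogarithms and divide on both sides, which is how the semigroup enters.

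Two limitations should be stated plainly. Our classification of homogeneous components is complete, but for a single element in one of the remaining components, the converse of our obstruction is proved only outside a corner of the support, or under an additional arithmetic hypothesis. Also, we do not settle the positivity of skew-symmetrizable quantum cluster variables in arbitrary rank; see \cite{Dav} for the skew-symmetric case and \cite{Tan2} for rank three.

We state the results in Section~\ref{sec: results} and set up the walls in Section~\ref{sec: prelims}. The wall-crossing criterion is proved in Section~\ref{sec: walls}. Section~\ref{sec: gaps} treats individual elements, and Section~\ref{sec: degrees} treats homogeneous components. Open problems are collected in Section~\ref{sec: further}.

\section{Statement of Results}\label{sec: results}

Fix positive integers $b,c$, and let $\N=\{0,1,2,\dots\}$. The quantum torus $\calT$ has $\Z[v^{\pm1}]$-basis $\{X^m\}_{m\in\Z^2}$ with $X^mX^n=v^{-\det(m,n)}X^{m+n}$. Set $X_1=X^{(1,0)}$ and $X_2=X^{(0,1)}$. The algebra $\calA_v(b,c)\subset\calT$ is generated by the elements $X_i$, $i\in\Z$, where $X_{i+1}X_{i-1}$ equals $v^bX_i^b+1$ for odd $i$ and $v^cX_i^c+1$ for even $i$.

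For $a=(a_1,a_2)\in\Z^2$, the \emph{quantum greedy element} is
$$X[a]=\sum_{p,q\ge0}e(p,q)\,X^{(bp-a_1,\;cq-a_2)}\,,$$
where $e(0,0)=1$ and otherwise
\begin{equation}\label{eqn: recurrence}
e(p,q)=\begin{cases}
\displaystyle\sum_{i=1}^p(-1)^{i-1}e(p-i,q)\qbin{[a_2-cq]_++i-1}{i}_{v^b}&\text{if }ca_1q\le ba_2p\,,\\[3mm]
\displaystyle\sum_{i=1}^q(-1)^{i-1}e(p,q-i)\qbin{[a_1-bp]_++i-1}{i}_{v^c}&\text{if }ca_1q\ge ba_2p\,.
\end{cases}
\end{equation}
Here $[n]_+=\max(n,0)$, and the quantum binomial coefficients are the bar-invariant ones. By \cite[Theorems 1.7 and 1.9]{LLRZ2}, these elements are well defined and form a basis of $\calA_v(b,c)$ that does not depend on the choice of initial cluster. They are cluster monomials unless $a$ lies in the set of \emph{positive imaginary roots}
$$\Phi^{im}_+=\{a\in\Z_{>0}^2: ca_1^2-bca_1a_2+ba_2^2\le0\}\,.$$

A polynomial or series is \emph{positive} if all of its integer coefficients are non-negative. An element of $\calA_v(b,c)$ is \emph{universally positive} if its expansion in every cluster is positive. At $v=1$, the coefficient $e(p,q)$ counts compatible pairs \cite[Theorem 1.11]{LLZ}. Hence $X[a]$ is positive exactly when it arises from some weighting of compatible pairs by powers of $v$.

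Throughout, we write
$$g=\gcd(b,c)\,,\qquad \beta=b/g\,,\qquad \gamma=c/g\,,\qquad L=g\beta\gamma\,,\qquad \Gamma=\beta\N+\gamma\N\,.$$
A \emph{gap} is a positive integer not in $\Gamma$. Gaps exist exactly when neither of $b,c$ divides the other, and then the largest gap is $F=\beta\gamma-\beta-\gamma<L$. Let $\Lambda=b\Z\times c\Z$ and $\pair{m}{n}=\det(m,n)/g$. Thus
$$\pair{\nu}{a}=\beta pa_2-\gamma qa_1\quad\text{for }\nu=(bp,cq)\,,\qquad\text{and}\qquad\pair{\Lambda}{\Lambda}=L\Z\,.$$
The algebra $\calA_v(b,c)$ is graded by $\Z^2/\Lambda$, and $X[a]$ is homogeneous of degree $-a$. The integer
$$\delta(a)=\gcd(\beta a_2,\gamma a_1,L)$$
depends only on this degree.

\begin{thm}\label{thm: degrees}
For $a\in\Z^2$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\delta(a)\in\Gamma$.
\item $X[a']$ is positive for every $a'\in a+\Lambda$.
\item $X[a']$ is universally positive for every $a'\in a+\Lambda$.
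\end{enumerate}
If they fail, then the set of $a'\in a+\Lambda$ with $X[a']$ not positive has positive lower density in $\Z^2$.
\end{thm}

\begin{thm}\label{thm: products}
If $\delta(a)$ and $\delta(a')$ lie in $\Gamma$, then $X[a]X[a']$ is a linear combination of quantum greedy elements with coefficients in $\N[v^{\pm1}]$.
\end{thm}

\begin{cor}\label{cor: coprime}
If $b$ and $c$ are coprime, then the conditions of Theorem~\ref{thm: degrees} hold if and only if $b\mid a_1$ or $c\mid a_2$.
\end{cor}

\begin{exmp}
When $g>1$, the criterion is not a divisibility condition of this kind. For $(b,c)=(10,15)$ and $a=(5,5)$, we have $(\beta,\gamma)=(2,3)$ and $\delta(a)=5=\beta+\gamma$. So this component is positive, although $\beta\nmid a_1$ and $\gamma\nmid a_2$.
\end{exmp}

We now turn to individual elements. Until the end of Example~\ref{exmp: 23}, assume that $\Gamma$ has gaps.

\begin{defn}
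Let $a\in\Z_{>0}^2$ and $\nu\in\Lambda\cap\Z_{>0}^2$. Put $k=|\pair{\nu}{a}|$, and let $\bar k\in[0,L)$ be its residue modulo $L$.
\begin{enumerate}[(i)]
\item We call $\nu$ a \emph{gap point} of $a$ if $k$ is a gap, $\nu_1<a_1$, and $\nu_2<a_2$.
\item We call $\nu$ a \emph{critical point} of $a$ if $\bar k$ is a gap, $k\nu_1<\bar ka_1$, and $k\nu_2<\bar ka_2$.
\end{enumerate}
\end{defn}

Thus the gap points are the critical points with $k<L$. The vertices $(x,y)$ of the maximal Dyck path $\calP(a_1,a_2)$ are the lattice points of the $a_1\times a_2$ rectangle whose label $xa_2-ya_1$ lies in $[0,a_1+a_2)$. So as soon as $a_1+a_2\ge L$, every gap point is a vertex of this path or of its image under a half turn.

\begin{thm}\label{thm: elements}
Let $a\in\Phi_+^{im}$.
\begin{enumerate}[(a)]
\item If $a$ has a gap point, then $X[a]$ is not positive. More precisely, let $\nu=(bp,cq)$ be a gap point with $|\pair{\nu}{a}|$ minimal. Then some power of $v$ has coefficient $-1$ in $e(p,q+a_1-bp)$ if $\pair{\nu}{a}>0$, and in $e(p+a_2-cq,q)$ if $\pair{\nu}{a}<0$.
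\item If $a$ has no gap point, then $e(p,q)$ is positive whenever $bp\le\frac{L}{L+F}a_1$ or $cq\le\frac{L}{L+F}a_2$.
\item If $a$ has no critical point, then $X[a]$ is positive.
\item If $a_1\le\frac{L+F}{F}b$ or $a_2\le\frac{L+F}{F}c$, then $X[a]$ is positive if and only if $a$ has no gap point.
\end{enumerate}
\end{thm}

\begin{exmp}\label{exmp: 23}
Let $(b,c)=(2,3)$, so that $L=6$ and the only gap is $F=1$. The non-positive elements listed in \cite{LLRZ1} are $X[3,4]$, $X[3,5]$, $X[5,7]$, $X[5,8]$, $X[7,10]$, $X[7,11]$, which have the gap point $(2,3)$, and $X[5,4]$, $X[7,5]$, which have the gap point $(4,3)$. For $X[3,4]$, part (a) locates the negative term in $e(2,1)$, as computed there. The vector $(7,8)$ has no gap point, so $X[7,8]$ is positive by (d), even though $\delta(7,8)=1$.
\end{exmp}

All of these results rest on the following criterion. The series $f_{\nu,K}$, defined in \eqref{eqn: f}, describes how a monomial changes on crossing the wall of $\nu$.

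\begin{thm}\label{thm: walls}
Let $\nu=(bp,cq)$ with $p,q\in\N$ coprime, and let $K=\pair{\nu}{m}\ge0$ for some $m\in\Z^2$. If $K\in\Gamma$, then $f_{\nu,K}$ is positive. If $\nu\in\Phi_+^{im}$ and $K\notin\Gamma$, then some power of $v$ has coefficient $-1$ in the linear term of $f_{\nu,K}$.
\end{thm}

\section{Preliminaries}\label{sec: prelims}

Let $\Lambda_+=b\N\times c\N$, and call $(bp,cq)\in\Lambda_+$ \emph{primitive} if $\gcd(p,q)=1$. We work with formal sums $\sum c_mX^m$, $c_m\in\Q((v))$, supported on finitely many translates of $\Lambda_+$. We write $\Ad(G)Z=GZG^{-1}$ and $z=v^{2g}$. The \emph{slope} of $m$ is $\slope(m)=m_2/m_1$, with $\slope(0,c)=\infty$. When $m_1,n_1>0$, we have
\begin{equation}\label{eqn: slopes}
g\pair{m}{n}=m_1n_1\bigl(\slope(n)-\slope(m)\bigr)\,.
\end{equation}

Consider the quantum dilogarithms
$$A=\prod_{j\ge0}\bigl(1+v^{b(2j+1)}X^{(b,0)}\bigr)\,,\qquad C=\prod_{j\ge0}\bigl(1+v^{c(2j+1)}X^{(0,c)}\bigr)\,.$$
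By induction on the total degree, there are unique series $\Psi_\nu(t)\in1+t\,\Q((v))[[t]]$, indexed by the primitive $\nu\in\Lambda_+$, such that
\begin{equation}\label{eqn: factorization}
AC=\prod_\nu\Psi_\nu(X^\nu)\,,
\end{equation}
with slopes decreasing from left to right. We call the factors \emph{walls} and abbreviate $\Psi_\nu(X^\nu)$ to $\Psi_\nu$. The leftmost is $C$ and the rightmost is $A$. Only finitely many walls affect any given coefficient in what follows. For $K\in\Z$, set
\begin{equation}\label{eqn: f}
f_{\nu,K}(t)=\frac{\Psi_\nu(v^{-gK}t)}{\Psi_\nu(v^{gK}t)}\,.
\end{equation}

\begin{lem}\label{lem: crossing}
Let $K=\pair{\nu}{m}$, and let $[t^r]$ denote the coefficient of $t^r$. Then
$$\Ad(\Psi_\nu^{-1})X^{-m}=\sum_{r\ge0}\bigl([t^r]f_{\nu,K}\bigr)X^{r\nu-m}\,,\qquad \Ad(\Psi_\nu)X^{-m}=\sum_{r\ge0}\bigl([t^r]f_{\nu,-K}\bigr)X^{r\nu-m}\,.$$
\end{lem}
\begin{proof}
We have $X^\nu X^{-m}=v^{2gK}X^{-m}X^\nu$ and $X^{-m}X^{r\nu}=v^{-rgK}X^{r\nu-m}$. Use the first identity to move $X^{-m}$ to the left, and then apply the second.
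\end{proof}

For the two extreme walls and $\ell\ge0$, the quantum binomial theorem gives
\begin{equation}\label{eqn: binomial}
f_{(b,0),\beta\ell}=\sum_r\qbin{\ell}{r}_{v^b}t^r\,,\qquad f_{(b,0),-\beta\ell}=\sum_r(-1)^r\qbin{\ell+r-1}{r}_{v^b}t^r\,,
\end{equation}
and likewise for $f_{(0,c),\pm\gamma\ell}$ with $v^c$ in place of $v^b$.

The next lemma shows that gaps occur only between imaginary roots.

\begin{lem}\label{lem: imaginary}
Let $a\in\Phi^{im}_+$ and $\nu\in\Lambda_+$. If $|\pair{\nu}{a}|$ is a gap, then $\nu\in\Phi_+^{im}$.
\end{lem}
\begin{proof}
The reflections $(x,y)\mapsto(by-x,y)$ and $(x,y)\mapsto(x,cx-y)$ preserve $\Lambda$, the form $cx^2-bcxy+by^2$, and the set $\Phi_+^{im}$, and they negate $\pair{\cdot}{\cdot}$. If $\nu=(x,y)$ has positive entries and is not in $\Phi_+^{im}$, then $2x>by$ or $2y>cx$, so one of the reflections decreases $x+y$. Applying reflections to $\nu$ and $a$ simultaneously, we may therefore assume that $\nu=(bp,cq)$ with $pq\le0$. Then $|\pair{\nu}{a}|=\beta|p|a_2+\gamma|q|a_1\in\Gamma$.
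\end{proof}

\section{Positivity of Wall-Crossing}\label{sec: walls}

\subsection{Schur Positivity of the Walls}

For $h=\sum_j h_jv^j\in\Z((v))$ and $r\ge1$, define
$$\Exp_{0}(h;t^r)=\prod_j(1-v^jt^r)^{-h_j}\,,\qquad \Exp_{1}(h;t^r)=\prod_j(1+v^jt^r)^{h_j}\,,$$
and read the subscript modulo $2$. Both operations turn sums into products, and both are positive when $h$ is. The following is a two-sided version of \cite[Theorem 4.2]{Tan1}, and the proof follows the same plan.

\begin{prop}\label{prop: schur}
Let $\nu=(bp,cq)$ be primitive. Then $\Psi_\nu(t)=\prod_{r\ge1}\Exp_{r(p+q+gpq)}(\Omega_r;t^r)$, where
$$\Omega_r=\frac{1}{1-z^{\beta\gamma}}\sum_{\lambda\vdash rp,\ \mu\vdash rq}m_{\lambda\mu}\;s_\lambda\bigl(1,z^\beta,\dots,z^{\beta(\gamma-1)}\bigr)\,s_\mu\bigl(1,z^\gamma,\dots,z^{\gamma(\beta-1)}\bigr)$$
for some $m_{\lambda\mu}\in\N[v^{\pm1}]$. In particular, $\Psi_\nu$ is positive.
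\end{prop}
\begin{proof}
For finite sets $I,J$ of sizes $P,Q$, consider the quiver with $g$ arrows from each $i\in I$ to each $j\in J$. Let $R_{I,J}$ be its space of representations with all dimensions equal to $1$, acted on by the torus $T=(\C^*)^{I\sqcup J}$. Call a representation semistable if every subrepresentation, supported on $I'\sqcup J'$ say, has $|I'|Q\le|J'|P$. With rational coefficients, let
$$H_{I,J}=H_T^*(R_{I,J})=\Q[x_i,y_j:i\in I,\ j\in J]\,,\qquad H^{ss}_{I,J}=H^*_T(R^{ss}_{I,J})\,.$$
These are graded representations of $S_I\times S_J$, concentrated in even degrees \cite{FR}.

Let $w=v^L$. Let $U,U'$ be vector spaces of dimensions $\gamma,\beta$, carrying a diagonal operator $D$ with eigenvalues $v^{b(2i-1-\gamma)}$, $1\le i\le\gamma$, on $U$ and $v^{c(2j-1-\beta)}$, $1\le j\le\beta$, on $U'$. For a graded representation $M$ of $S_I\times S_J$, put
$$\calE(M)=\Hom_{S_I\times S_J}\bigl(\sgn\boxtimes\sgn,\ M\otimes U^{\otimes I}\otimes U'^{\otimes J}\bigr)\,,\qquad \ch M=\sum_{n}w^{n+P+Q-gPQ}\tr\bigl(D\mid\calE(M^n)\bigr)\,.$$
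The functor $\calE$ takes induction products to tensor products. By Schur--Weyl duality, it takes an irreducible representation to one on which $D$ has trace equal to a power of $v$ times a product $s_\lambda s_\mu$ as in the statement.

\emph{Step 1: the walls record semistable cohomology.} As $i$ runs from $1$ to $\gamma$ and $n$ runs over $\N$, the products $v^{b(2i-1-\gamma)}w^{2n+1}$ run once through the powers $v^{b(2j+1)}$, $j\ge0$. The same holds with $c,\beta$ in place of $b,\gamma$. Since $\calE(H_{I,J})=\bigwedge^P(U[x])\otimes\bigwedge^Q(U'[y])$ and $X^{(bP,0)}X^{(0,cQ)}=w^{-gPQ}X^{(bP,cQ)}$, we obtain
$$AC=\sum_{P,Q\ge0}\ch(H_{I,J})\,X^{(bP,cQ)}\,.$$
The Harder--Narasimhan strata of $R_{I,J}$ are indexed by the ordered decompositions of $(I,J)$ into blocks $(I_1,J_1),\dots,(I_n,J_n)$ whose sizes have $P_1/Q_1>\dots>P_n/Q_n$. Such a stratum is the product of $\prod_i R^{ss}_{I_i,J_i}$ with an affine space, and it has codimension $g\sum_{i<j}P_iQ_j$. The stratification is equivariantly perfect \cite{FR,Kir,Rei}, and $S_I\times S_J$ permutes the strata. Hence
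$$\ch H_{I,J}=\sum w^{g\sum_{i<j}(P_iQ_j-P_jQ_i)}\prod_{i}\ch H^{ss}_{I_i,J_i}\,,$$
summed over the possible lists of block sizes. The power of $w$ is the one that arises on multiplying $X^{(bP_n,cQ_n)}\cdots X^{(bP_1,cQ_1)}$. By the uniqueness of \eqref{eqn: factorization}, the coefficient of $t^r$ in $\Psi_\nu$ is $\ch H^{ss}_{I,J}$ for $(P,Q)=(rp,rq)$.

\emph{Step 2: integrality.} The Euler form $\chi$ of the quiver is symmetric on the dimension vectors whose total source and sink dimensions are proportional to $(p,q)$. We may therefore apply the integrality and PBW theorems of Davison and Meinhardt \cite[Theorems A and C]{DMe} with zero potential. In our situation they give an isomorphism
$$\bigoplus_{\{(I_i,J_i)\}}\ \bigotimes_i\bigl(B_{I_i,J_i}\otimes\Q[u]\bigr)\xrightarrow{\ \sim\ }H^{ss}_{I,J}\,,$$
where the sum is over unordered decompositions into blocks of sizes proportional to $(p,q)$. Here $B_{I,J}$ is the intersection cohomology of the coarse moduli space (or zero if there is no stable representation), so it is finite-dimensional, and $u$ has degree $2$. The isomorphism preserves degrees once each space is shifted by $P+Q-gPQ$. The left side is a summand of a symmetric algebra, in which transposing blocks with dimension vectors $d,d'$ costs the sign $(-1)^{\chi(d,d')}$. Indeed, this is the product of the twist $(-1)^{\chi(d,d')+\chi(d,d)\chi(d',d')}$ used in \cite{DMe} and the Koszul sign $(-1)^{\chi(d,d)\chi(d',d')}$.

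The isomorphism is built from the canonical inclusion of $B_{I,J}$, multiplication by the first Chern class of the determinant line bundle, and the symmetrized Hall product. Each of these commutes with relabeling the vertices, so the isomorphism is $S_I\times S_J$-equivariant, with trivial action on $u$ (compare \cite[Lemma 4.1]{Tan1}).

\emph{Step 3: signs.} For disjoint blocks of sizes $r(p,q)$ and $r'(p,q)$, we have $\chi(d,d')=-grr'pq$. The sign characters in $\calE$ contribute a further $(-1)^{rr'(p^2+q^2)}$ to their transposition. The total is $(-1)^{rr'(p+q+gpq)}$, which is the Koszul sign when a block of size $r(p,q)$ is given the parity $r(p+q+gpq)$. Thus $\bigoplus_r\calE(H^{ss}_{I,J})$ is isomorphic, as a graded space with the operator $D$, to the free supercommutative algebra on $\bigoplus_{r\ge1}\calE(B_{I,J})\otimes\Q[u]$ with these parities. Taking traces gives the claim, with $\Omega_r=\ch(B_{I,J})/(1-w^2)$ and $w^2=z^{\beta\gamma}$.
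\end{proof}

\subsection{Crossing at Elements of the Semigroup}

The following lemma is essentially \cite[Lemma 2.1]{Tan1}, and the method is due to Andrews \cite{And}. We include the short proof.

\begin{lem}\label{lem: division}
Let $\lambda$ be a partition, let $n\ge1$, and let $i\ge0$ be a multiple of $\gcd(|\lambda|,n)$. Then
$$\frac{1-u^i}{1-u^n}\,s_\lambda(1,u,\dots,u^{n-1})\in\N[u]\,.$$
\end{lem}
\begin{proof}
Write $S(u)=s_\lambda(1,u,\dots,u^{n-1})$, and let $\zeta^n=1$. Multiplication by $\zeta$ permutes the list $1,\zeta,\dots,\zeta^{n-1}$, so $S(\zeta)=\zeta^{|\lambda|}S(\zeta)$. Hence either $S(\zeta)=0$, or else $\zeta^{|\lambda|}=1$ and so $\zeta^i=1$. The expression is therefore a polynomial.

Up to a shift, $S$ is the character of a representation of $SL_2$, so its coefficients are symmetric and unimodal about some $h$. Thus $(1-u^i)S$ has non-negative coefficients in degrees at most $h+i/2$, and this survives multiplication by $1+u^n+u^{2n}+\cdots$. The resulting polynomial is symmetric about $h+(i-n)/2$, so all of its coefficients are non-negative.
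\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm: walls}]
By Proposition~\ref{prop: schur},
$$f_{\nu,K}(t)=\prod_{r\ge1}\Exp_{r(p+q+gpq)}\bigl(v^{-rgK}(1-z^{rK})\Omega_r\,;\,t^r\bigr)\,,$$
so it suffices to show that each $(1-z^{rK})\Omega_r$ is positive. Since $K\in\Gamma$, we can write $rK=\beta i+\gamma j$ with $i,j\in\N$. We also have $rK=\beta(rp)m_2-\gamma(rq)m_1$. Hence $\gcd(rp,\gamma)$ divides $\beta i$, and so it divides $i$. In the same way, $\gcd(rq,\beta)$ divides $j$. Now split
$$1-z^{rK}=(1-z^{\beta i})+z^{\beta i}(1-z^{\gamma j})\,.$$
In each term of $\Omega_r$, we treat the first summand by applying Lemma~\ref{lem: division} to $s_\lambda$ with $(u,n)=(z^\beta,\gamma)$. We treat the second by applying it to $s_\mu$ with $(u,n)=(z^\gamma,\beta)$. In both cases the other Schur function is positive.
\end{proof}

\begin{rem}
If $\gcd(p,\gamma)=\gcd(q,\beta)=1$, then applying Lemma~\ref{lem: division} to both Schur functions shows that $\Omega_1$ is a positive Laurent polynomial times
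$$\frac{1-z^{\beta\gamma}}{(1-z^\beta)(1-z^\gamma)}=\sum_{j\in\Gamma}z^j\,.$$
Thus $(1-z)\Omega_1$ is a positive multiple of the Alexander polynomial of the $(\beta,\gamma)$ torus knot. The coefficient $v^2-1+v^{-2}$ of $X[3,4]$ is the Alexander polynomial of the trefoil.
\end{rem}

\subsection{Crossing at Gaps}

For $\mu=(bp,cq)$ and $\mu'=(bp',cq')$, let $\kappa(\mu,\mu')=bpp'+cqq'-bcpq'$. For non-zero $\mu\in\Lambda_+$, write the coefficient of $X^\mu$ in the wall of slope $\slope(\mu)$ as $v^{\kappa(\mu,\mu)}\sigma_\mu$.

\begin{lem}\label{lem: lowest}
If $\mu\in\Lambda\cap\Phi_+^{im}$, then $\sigma_\mu=\sum_{j\in\Gamma}n_jz^j$ with $n_j\in\N$ and $n_0=1$.
\end{lem}
\begin{proof}
Write $(u)_p=(1-u)\cdots(1-u^p)$. By Euler's identity, the coefficient of $X^\mu$ in $AC$ is $v^{\kappa(\mu,\mu)}/\bigl((z^\beta)_p(z^\gamma)_q\bigr)$. So \eqref{eqn: factorization} says that, for every non-zero $\mu=(bp,cq)\in\Lambda_+$,
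\begin{equation}\label{eqn: HN}
\frac{1}{(z^\beta)_p(z^\gamma)_q}=\sum v^{-2\sum_{i<j}\kappa(\mu_i,\mu_j)}\,\sigma_{\mu_1}\cdots\sigma_{\mu_n}\,,
\end{equation}
summed over the decompositions $\mu=\mu_1+\dots+\mu_n$ with strictly increasing slopes. Every term on the right is positive by Proposition~\ref{prop: schur}. Every term is therefore supported on the powers $z^j$ with $j\in\Gamma$, as the left side is.

It remains to show that, for imaginary $\mu$, a term with $n\ge2$ has no constant coefficient. Such a term is the product of $v^{-2\kappa(\mu_1,\mu-\mu_1)}$, the series $\sigma_{\mu_1}$, and a term of \eqref{eqn: HN} for $\mu-\mu_1$. The last two factors contain no negative powers of $v$. Write $\mu_1=(bpx,cqy)$. Then $0\le y<x\le1$, because $\mu_1$ has smaller slope than $\mu$. Hence
\begin{align*}
\kappa(\mu_1,\mu-\mu_1)&=bp^2x(1-x)+cq^2y(1-y)-bcpq\,x(1-y)\\
&<x(1-y)\,(bp^2+cq^2-bcpq)\le0\,.\qedhere
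\end{align*}
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm: walls}]
The coefficient of $t$ in $f_{\nu,K}$ is a power of $v$ times $(1-z^K)\sigma_\nu$. By Lemma~\ref{lem: lowest}, the coefficient of $z^K$ in $(1-z^K)\sigma_\nu$ is $0-1$ when $K$ is a gap.
\end{proof}

\section{Gap Points and Individual Elements}\label{sec: gaps}

\subsection{Greedy Elements from Walls}

Fix $a\in\Z_{>0}^2$. Split \eqref{eqn: factorization} as $AC=\Psi_{>}\Psi_{=}\Psi_{<}$, according to whether the slope is greater than, equal to, or less than $\slope(a)$. Define
$$Z^{<}=\Ad(\Psi_{<}^{-1})X^{-a}\,,\qquad Z^{>}=\Ad(\Psi_{>})X^{-a}\,.$$
Since $C\Psi_<^{-1}=A^{-1}\Psi_>\Psi_=$ and $\Psi_=$ commutes with $X^{-a}$, we can set
$$S=\Ad(C)Z^{<}=\Ad(A^{-1})Z^{>}\,.$$
The next lemma is a quantum form of the identification of greedy elements with theta functions in \cite{CGM}.

\begin{lem}\label{lem: greedy}
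If $bp<a_1$ or $cq<a_2$, then $e(p,q)$ is the coefficient of $X^{(bp-a_1,cq-a_2)}$ in $S$. Otherwise $e(p,q)=0$.
\end{lem}
\begin{proof}
The second assertion is immediate from \eqref{eqn: recurrence}. For the first, we check that the coefficients of $S$ satisfy \eqref{eqn: recurrence} in the stated region; note that the region is closed under decreasing $p$ or $q$.

Let $(p,q)\ne(0,0)$ lie in the region, with $ca_1q\le ba_2p$. Then $cq<a_2$. Apart from $X^{-a}$, every monomial $X^{\mu-a}$ of $Z^>=\Ad(A)S$ has $\slope(\mu)>\slope(a)$. So the coefficient of $X^{(bp-a_1,cq-a_2)}$ in $\Ad(A)S$ vanishes. By Lemma~\ref{lem: crossing} and \eqref{eqn: binomial} with $\ell=a_2-cq$, this is the first line of \eqref{eqn: recurrence}. The second line follows in the same way from $Z^<=\Ad(C^{-1})S$.
\end{proof}

Let $\phi(p,q)$ be the coefficient of $X^{(bp-a_1,cq-a_2)}$ in $Z^<$. For $bp<a_1$, Lemmas~\ref{lem: crossing} and~\ref{lem: greedy} give
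\begin{equation}\label{eqn: last wall}
e(p,q)=\sum_{q'\le q}\qbin{a_1-bp}{q-q'}_{v^c}\phi(p,q')\,.
\end{equation}
Applying Lemma~\ref{lem: crossing} to one wall at a time, we also have
\begin{equation}\label{eqn: chains}
\phi(p,q)=\sum\ \prod_{i=1}^n[t^{r_i}]f_{\nu_i,K_i}\,,\qquad K_i=\pair{\nu_i}{a-\rho_i}\,,\qquad\rho_i=\sum_{j<i}r_j\nu_j\,.
\end{equation}
The sum is over the \emph{chains} of $(p,q)$, by which we mean the decompositions $(bp,cq)=r_1\nu_1+\dots+r_n\nu_n$ with $r_i\ge1$, with $\nu_i\in\Lambda_+$ primitive, and with $\slope(a)>\slope(\nu_1)>\dots>\slope(\nu_n)$.

The recurrence \eqref{eqn: recurrence} is unchanged when $(b,a_1,p)$ and $(c,a_2,q)$ are interchanged. We use this symmetry freely.

\subsection{The Obstruction}

\begin{proof}[Proof of Theorem~\ref{thm: elements}(a)]
By symmetry, assume that $k=\pair{\nu}{a}>0$. We first claim that $\nu$ is not a sum $\mu+\mu'$ of two elements of $\Lambda_+$ that both pair positively with $a$. Each summand would either lie on the horizontal axis, where $\pair{\cdot}{a}$ takes values in $\beta\N$, or lie in the open rectangle $(0,a_1)\times(0,a_2)$ with pairing less than $k$. By the minimality of $k$, both pairings would lie in $\Gamma$. Their sum $k$ would then lie in $\Gamma$, a contradiction.

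Hence $\nu$ is primitive, and the only chain of $(p,q)$ is $\nu$ itself. So $\phi(p,q)=[t]f_{\nu,k}$. Lemma~\ref{lem: imaginary} shows that $\nu\in\Phi_+^{im}$. By Theorem~\ref{thm: walls}, some power of $v$ has coefficient $-1$ in $\phi(p,q)$.

Finally, $\gamma a_1>\gamma b\ge\beta\gamma>k$. So for $q'>q$ we have $\pair{(bp,cq')}{a}\le k-\gamma a_1<0$, and hence $\phi(p,q')=0$. Now \eqref{eqn: last wall} gives $e(p,q+a_1-bp)=\phi(p,q)$.
\end{proof}

\subsection{The Partial Converse}

We now locate the factors in \eqref{eqn: chains} that can fail to be positive. Write $x(m)$ for the first coordinate of $m$.

\begin{lem}\label{lem: chains}
Consider a chain of $(p,q)$, where $bp<a_1$. Then $K_i>0$ for all $i$. If $K_i$ is a gap, then $\nu_i$ is a critical point of $a$, and moreover
\begin{enumerate}[(i)]
\item if $i=1$, then $\nu_1$ is a gap point of $a$;
\item if $i>1$, then $bp>\frac{L}{L+F}a_1$.
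\end{enumerate}
\end{lem}
\begin{proof}
Write $\nu=\nu_i$, $\rho=\rho_i$, $K=K_i$, and $m=a-\rho$. Then $x(m)>x(\nu)>0$, because $bp<a_1$. Either $\rho=0$, or $\slope(\nu)<\slope(\rho)<\slope(a)$. In both cases $\slope(m)\ge\slope(a)>\slope(\nu)$, so $K>0$.

Suppose that $K$ is a gap. Then $\nu\ne(b,0)$, since $\pair{(b,0)}{m}$ is a multiple of $\beta$. The integer $k=\pair{\nu}{a}=K+\pair{\nu}{\rho}$ is congruent to $K$ modulo $L$, so $\bar k=K$. By \eqref{eqn: slopes}, we have $k/a_1\le K/x(m)$. Thus $k\,x(\nu)<Ka_1$. The corresponding inequality for second coordinates follows because $\slope(\nu)<\slope(a)$. So $\nu$ is critical, and if $i=1$, then $k=K$ and $\nu$ is a gap point.

If $i>1$, then $\pair{\nu}{\rho}$ is a positive multiple of $L$. Since $\slope(m)>\slope(\rho)$, equation \eqref{eqn: slopes} gives
$$\frac{F}{a_1-x(\rho)}\ge\frac{K}{x(m)}>\frac{\pair{\nu}{\rho}}{x(\rho)}\ge\frac{L}{x(\rho)}\,.$$
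Therefore $bp>x(\rho)>\frac{L}{L+F}a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: elements}(b)--(d)]
By Lemma~\ref{lem: greedy} and symmetry, it suffices to consider $e(p,q)$ with $bp<a_1$ in (c), and with $bp\le\frac{L}{L+F}a_1$ in (b). In both cases, Lemma~\ref{lem: chains} shows that all the $K_i$ lie in $\Gamma$, for every chain of every $(p,q')$. So $e(p,q)$ is positive by \eqref{eqn: last wall}, \eqref{eqn: chains}, and Theorem~\ref{thm: walls}.

For (d), a critical point that is not a gap point has $k\ge L+\bar k$, and hence $k/\bar k\ge(L+F)/F$. Its existence therefore forces $a_1>\frac{L+F}{F}b$ and $a_2>\frac{L+F}{F}c$. Now apply (a) and (c).
\end{proof}

\section{Classification of the Positive Components}\label{sec: degrees}

\subsection{Positivity in Every Chart}

To treat products, we follow an element all the way around the scattering diagram. The argument is a form of the broken line argument of \cite{DMa,GHKK}.

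For $Z\in\calT$ and $\tau\in[0,\infty]$, let $\Psi_{<\tau}$ be the part of \eqref{eqn: factorization} with slopes less than $\tau$, and define
$$Z_{\mathrm{in}}=Z\,,\qquad Z_\tau=\Ad(\Psi_{<\tau}C^{-1})Z\,,\qquad Z_{\mathrm{top}}=\Ad(A)Z\,.$$
We call these the expansions of $Z$ in the \emph{charts} $\mathrm{in}$, $\tau$, and $\mathrm{top}$. Each is multiplicative in $Z$. The charts form a circle. One passes from $\mathrm{in}$ to $0$ by $\Ad(C^{-1})$, from $0$ to $\mathrm{top}$ by applying every $\Ad(\Psi_\nu)$ in order of increasing slope, and from $\mathrm{top}$ back to $\mathrm{in}$ by $\Ad(A^{-1})$.

The \emph{home chart} of $m\in\Z^2$ is $\slope(m)$ if $m_1,m_2>0$. It is $0$ if $m_2\le0<m_1$, it is $\mathrm{top}$ if $m_1\le0<m_2$, and it is $\mathrm{in}$ if $m_1,m_2\le0$.

\begin{lem}\label{lem: home}
In the home chart of $m$, the coefficient of $X^{-m}$ in $X[a]$ is $1$ if $m=a$, and is $0$ otherwise.
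\end{lem}
\begin{proof}
In every chart, $X[a]$ is $X^{-a}$ plus terms $X^{-m}$ with $a-m\in\Lambda_+\setminus\{0\}$. So fix such an $m$.

If $a_1,a_2\le0$, then $X[a]=X^{-a}$ and the home chart of $m$ is $\mathrm{in}$. If $a_1\le0<a_2$, then $X[a]=\Ad(A^{-1})X^{-a}$ by \eqref{eqn: recurrence}, and $m_1\le0$. This element is a monomial in the chart $\mathrm{top}$, and in the chart $\mathrm{in}$ it has no term with $m_2\le0$. The case $a_2\le0<a_1$ is symmetric.

Now let $a_1,a_2>0$. If $m_1,m_2\le0$, the claim is part of Lemma~\ref{lem: greedy}. Otherwise we may replace $X[a]$ by $S$, since their difference has exponents in $\N^2$ in every chart. We have $S_0=Z^<$, and each of its monomials $X^{-m}$ with $m_1>0$ has $\slope(m)\ge\slope(a)>0$. This settles the case $m_2\le0<m_1$, and the case $m_1\le0<m_2$ follows likewise from $S_{\mathrm{top}}=Z^>$.

Finally, let $m_1,m_2>0$ and $\tau=\slope(m)$, so that $S_\tau=\Ad(\Psi_{<\tau}\Psi_<^{-1})X^{-a}$. If $\tau\le\slope(a)$, only walls of slope less than $\slope(a)$ occur here. Then $a-m$ would have slope less than $\slope(a)$, which forces $\slope(m)>\slope(a)$. If $\tau>\slope(a)$, only walls of slope at least $\slope(a)$ occur, which forces $\slope(m)\le\slope(a)$. So $X^{-m}$ does not appear in either case.
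\end{proof}

\begin{lem}\label{lem: charts}
If $\delta(a)\in\Gamma$, then $X[a]$ is positive in every chart.
\end{lem}
\begin{proof}
We show that the coefficient of $X^{-m}$ is positive in every chart, by induction on the sum of the coordinates of $a-m\in\Lambda_+$. For each wall $\nu$, the integer $K=|\pair{\nu}{m}|$ is a multiple of $\delta(a)$. So $K\in\Gamma$, and $f_{\nu,K}$ is positive by Theorem~\ref{thm: walls}.

By Lemma~\ref{lem: crossing}, crossing this wall in one of the two directions multiplies the generating function of the coefficients along the line $-m+\Z\nu$ by $f_{\nu,K}$. We call that direction \emph{forward}. By the inductive hypothesis, a forward step adds something positive to the coefficient of $X^{-m}$. The following steps are forward:
\begin{itemize}
\item crossing $\nu$ toward smaller slopes if $\pair{\nu}{m}\ge0$, and toward larger slopes if $\pair{\nu}{m}\le0$;
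\item from $0$ to $\mathrm{in}$ if $m_1\ge0$, and from $\mathrm{in}$ to $0$ if $m_1\le0$;
\item from $\mathrm{top}$ to $\mathrm{in}$ if $m_2\ge0$, and from $\mathrm{in}$ to $\mathrm{top}$ if $m_2\le0$.
\end{itemize}

By Lemma~\ref{lem: home}, it now suffices to reach every chart from the home chart of $m$ by forward steps. If $m_1,m_2>0$, we move away from $\slope(m)$ in both directions and then pass from $0$ to $\mathrm{in}$. If $m_1\le0<m_2$, then $\pair{\nu}{m}\ge0$ for all $\nu$, so we descend from $\mathrm{top}$ through all slopes, and we also pass from $\mathrm{top}$ to $\mathrm{in}$. The case $m_2\le0<m_1$ is symmetric. If $m_1,m_2\le0$, we pass from $\mathrm{in}$ to both $0$ and $\mathrm{top}$, and then move from each of them toward the slope of $-m$ (any slope will do if $m=0$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: products}]
By Lemma~\ref{lem: charts}, the product $X[a]X[a']$ is positive in every chart. By Lemma~\ref{lem: home}, the coefficient of $X[m]$ in its greedy expansion is one of its coefficients in the home chart of $m$.
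\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm: degrees}]
Clearly (3) implies (2). Assume (1), and let $a'\in a+\Lambda$. By the exchange relations, $X_i$ is homogeneous of degree $(\pm1,0)$ for odd $i$ and of degree $(0,\pm1)$ for even $i$. The greedy basis does not depend on the initial cluster, so $X[a']$ is a greedy element with respect to any given cluster. Comparing degrees, its label there is congruent to $(\pm a_1,\pm a_2)$ modulo $\Lambda$, up to interchanging the two indices along with $b$ and $c$. These changes affect neither $\delta$ nor $\Gamma$. Hence Lemma~\ref{lem: charts}, applied in that cluster, proves (3).

It remains to prove the density statement when $j=\delta(a)$ is a gap; this also shows that (2) implies (1). In this case $a\ne0$ and $bc\ge6$. So we can fix a closed cone $\mathcal C$ with non-empty interior, all of whose non-zero points $(x,y)$ satisfy $x,y>0$ and $cx^2-bcxy+by^2<0$.

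Choose coprime integers $p_0,q_0$ with $\beta a_2p_0-\gamma a_1q_0=\gcd(\beta a_2,\gamma a_1)$. Multiplying them by a suitable unit modulo $L$, we obtain a residue class of pairs $(p,q)$ modulo $L$ on which $\gcd(p,q,L)=1$ and $\pair{(bp,cq)}{a}\equiv j\pmod L$. By M\"obius inversion, the coprime pairs in this class have positive density in every cone. So there is an $\varepsilon>0$ such that, for all large $T$, at least $\varepsilon T^2$ primitive vectors $\nu\in\mathcal C$ satisfy
$$T/4\le x(\nu)\le T/2\qquad\text{and}\qquad\pair{\nu}{a}\equiv j\pmod L\,.$$

Since $\nu$ is primitive, $\pair{\nu}{\Lambda}=L\Z$. Hence the vectors $a'\in a+\Lambda$ with $\pair{\nu}{a'}=j$ form a coset of $\Z\nu$, and we choose one with $T/2<a'_1\le T$. By \eqref{eqn: slopes}, the slope of $a'$ exceeds that of $\nu$ by $O(T^{-2})$. For large $T$, it follows that $a'\in\Phi_+^{im}$, that $a'_2=O(T)$, and that $\nu$ is a gap point of $a'$. So $X[a']$ is not positive, by Theorem~\ref{thm: elements}(a).

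Finally, distinct vectors $\nu,\nu'$ give distinct $a'$. Otherwise we would have $\nu-\nu'=\eta a'$ with $0<|\eta|<1$. Then $\pair{\nu}{\nu-\nu'}=\eta j$ would be a non-zero multiple of $L$, which is impossible because $j<L$. We have thus found $\varepsilon T^2$ non-positive elements whose labels have size $O(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: coprime}]
Here $g=1$, and $\delta(a)=b'c'$ with $b'=\gcd(b,a_1)$ and $c'=\gcd(c,a_2)$. If $b'=b$ or $c'=c$, then $\delta(a)\in\Gamma$. Conversely, suppose that $b'c'=bi+cj$ with $i,j\in\N$. Then $c'\mid i$ and $b'\mid j$, so
$$1=\frac{b}{b'}\cdot\frac{i}{c'}+\frac{c}{c'}\cdot\frac{j}{b'}$$
is a sum of two products of non-negative integers. Hence $b=b'$ or $c=c'$.
\end{proof}

\section{Further Directions}\label{sec: further}

We conjecture that, for every $a\in\Phi_+^{im}$, the element $X[a]$ is positive if and only if $a$ has no gap point. By Theorem~\ref{thm: elements}, the only undecided vectors are those with a critical point but no gap point, such as $a=(25,41)$ for $(b,c)=(2,3)$. The method of Section~\ref{sec: gaps} cannot settle them, since an individual chain may then have a negative coefficient, which would have to be cancelled by other chains. A proof seems to require lower bounds for $\sigma_{\mu+\nu}$ in terms of $\sigma_\mu\sigma_\nu$ when $\mu$ and $\nu$ are imaginary roots of nearly equal slope.

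Our results show that a quantum weighting of compatible pairs exists in every component with $\delta(a)\in\Gamma$, but they do not produce one. An explicit statistic extending those of \cite{BL,Bur,Rup}, perhaps in terms of the tight gradings of \cite{BLM}, would give a combinatorial explanation of the semigroup $\Gamma$.

Finally, the proof of Proposition~\ref{prop: schur} uses that the pairing $bc$ between the two initial walls is divisible by both $b$ and $c$. In higher rank, the pairing between two walls need not be divisible by all of the symmetrizers, so the dilogarithms cannot all be split to a common quantum parameter. A substitute for this step would be needed before the method could address quantum positivity for arbitrary skew-symmetrizable exchange matrices.

\end{document}
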